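\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varpi}
\newcommand{\vf}{\varphi}
\newcommand{\G}{\Gamma_{\varpi}}

\title{A short proof of the escape asymptotics for \\
branching Brownian motion among mild obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Gall and V\'eber found the quenched asymptotics of the probability that a
critical branching Brownian motion, weakly killed in Poissonian obstacles, leaves
a large domain. We give a short proof of their theorem which uses no
superprocesses. The escape probability solves an elliptic equation, two explicit
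barriers control its rescalings, and a law of large numbers for the volume of the
obstacles identifies the limit.

\smallskip
\noindent{\bf Keywords and phrases.} Branching Brownian motion, Poissonian
obstacles, escape probability, homogenization, maximum principle, boundary blow-up.

\smallskip
\noindent{\bf MSC2020 Classification Numbers.} Primary: 60K37, 60J80.
Secondary: 35B27, 35J61.
\end{abstract}

\section{Introduction}

This note concerns the distance travelled by a critical branching Brownian motion
in a random medium. To fix ideas, place a unit ball at each point of a Poisson
process in $\R^d$, start one particle at the origin, and kill particles at rate
$\e$ while they are inside the balls. How likely is it that some particle gets to
distance $R$? Without killing, the probability has order $R^{-2}$. The journey
takes a time of order $R^2$, so the effect of the obstacles is governed by
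$\e R^2$. Le Gall and V\'eber \cite{LGV} determined this effect by passing through
super-Brownian motion. We show that their result follows directly from the maximum
principle and a compactness argument.

Here is the general setting, which is that of \cite{LGV}. Let $d\geq1$ and $r_0>0$,
and let $\Theta$ be a finite measure on the space of compact subsets of the closed
ball $\bar B(0,r_0)\subset\R^d$. Under a probability $\bP(d\vp)$, let
$\sum_i\delta_{(x_i,K_i)}$ be a Poisson point measure with intensity
$dx\,\Theta(dK)$. The obstacle set and its density are
$$\G=\bigcup_i\,(x_i+K_i),\qquad \kappa=\bP(0\in\G),$$
and we assume $\kappa>0$. Given $\vp$ and $\e\geq0$, the particles of the process
$Z^{\vp,\e}$ follow independent Brownian motions, are killed at rate $\e$ while in
$\G$, and branch at rate $1$. The offspring law $\nu$ has mean $1$ and variance
$\sigma^2\in(0,\infty)$. Under $\P_{\delta_x}$ the process starts with one particle
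at $x$. It \emph{hits} a set if a living particle lies in that set at some positive
time.

Fix a bounded $C^2$ domain $A\subset\R^d$ with $0\in A$. For $a\geq0$, denote by
$u_{(a)}$ the unique nonnegative $C^2$ solution of
\begin{equation}\label{BVP}
\tfrac12\Delta u=\tfrac{\sigma^2}{2}\,u^2+a\,u\quad\hbox{in }A,\qquad
u(x)\to+\infty\quad\hbox{as }x\to\partial A.
\end{equation}
Existence and uniqueness are classical, but both will be proved along the way.

\begin{theo}[Le Gall and V\'eber {\cite[Theorem 1]{LGV}}]\label{main}
For $\bP$-almost every $\vp$,
$$\lim_{R\to\infty}\ \sup_{\e\geq0}\,\Big|R^2\,\P_{\delta_0}\big(Z^{\vp,\e}
\hbox{ hits }(RA)^c\big)-u_{(\kappa\e R^2)}(0)\Big|=0.$$
\end{theo}

The key is to let the starting point vary. For $R>0$ and $a\geq0$, set
$$v_{R,a}(x)=R^2\,\P_{\delta_{Rx}}\big(Z^{\vp,a/R^2}\hbox{ hits }(RA)^c\big),
\qquad x\in A,$$
where the dependence on $\vp$ is left implicit. Theorem \ref{main} will be deduced
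in a few lines from the following homogenization statement.

\begin{theo}\label{homog}
For $\bP$-almost every $\vp$, the following holds. If $R_n\to\infty$ and
$a_n\to a$ in $[0,\infty)$, then $v_{R_n,a_n}\to u_{(\kappa a)}$ uniformly on
compact subsets of $A$.
\end{theo}

The reason is that $v=v_{R,a}$ solves an equation
$$\tfrac12\Delta v=h(v/R^2)\,v^2+a\,\ind_{\G}(Rx)\,v$$
with boundary value $R^2$, where $h(0)=\sigma^2/2$. The quadratic term bounds $v$
inside $A$, whatever the boundary value and the obstacles. Then $\Delta v$ is
locally bounded too, so these functions are equicontinuous and do not follow the
oscillations of $\ind_{\G}(Rx)$. In the limit, this coefficient is therefore
replaced by its mean $\kappa$.

The proof in \cite{LGV} first establishes a quenched functional limit theorem for
the measure-valued process, by tightness and a martingale problem. That convergence
does not by itself control hitting probabilities, so a second argument, based on
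exit measures and stopping lines, is needed before Dynkin's theory \cite{Dyn} can
identify the limit. None of these steps is used here. The functional limit theorem
and the exponential bounds of \cite{LGV} are separate results, which we do not
reprove.

The tools we use have a long history. The differential equation for hitting
probabilities goes back at least to Sawyer and Fleischman \cite{SF}, and it appears
in \cite[Lemma 1]{LGV} for homogeneous killing on the line. Rescaling such an
equation and identifying subsequential limits is the strategy of Lalley and Shao
\cite{LS} and of Neuman and Zheng \cite{NZ} for branching random walks in dimension
one. See Hou and Zhu \cite{HZ} for higher dimensions, also without obstacles. Our
upper barrier is that of Keller \cite{Kel} and Osserman \cite{Oss}. The uniqueness
argument is due to Loewner and Nirenberg \cite{LN}; see also Bandle and Marcus
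\cite{BM}. The averaging of a bounded random potential is a familiar fact in
homogenization, treated for semilinear Dirichlet problems by Bal and Jing
\cite{BJ}. Finally, we borrow two elementary devices from \cite{LGV}: the second
moment argument in Lemma \ref{average} below (compare the proof of their Lemma 6),
and the use of monotonicity in $\e$ when $\e R^2\to\infty$.

Section \ref{prelim} derives the equation and the two barriers, and recalls why
(\ref{BVP}) has at most one solution. Theorem \ref{homog} is proved in Section
\ref{quenched} and Theorem \ref{main} in Section \ref{final}.

\section{Preliminaries}\label{prelim}

\subsection{Notation and linear tools}

Write $\gamma=\sigma^2/2$, $\psi_a(u)=\gamma u^2+au$ and
$\rho(x)={\rm dist}(x,A^c)$. Under $\rmE_x$, $\xi$ is a Brownian motion started at
$x$, and $\tau_D$ is its exit time from $D$. Laplacians are taken in the sense of
distributions. We use three textbook facts about the Laplacian; see
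\cite[Chapters 2--3]{CZ} and \cite[Chapters 2--4]{GT}.

\begin{description}
\item[\rm (G)] \emph{Green operator.} If $D$ is a bounded $C^2$ domain and $f$ is
bounded and Borel, then $G_Df(x):=\rmE_x\int_0^{\tau_D}f(\xi_t)\,dt$ is continuous
on $\bar D$, vanishes on $\partial D$, and satisfies $\frac12\Delta G_Df=-f$ in $D$.

\item[\rm (M)] \emph{Maximum principle.} Let $f,g$ be continuous on a bounded open
set $U$, with $\limsup(f-g)\leq0$ at each point of $\partial U$. If
$\Delta f\geq\Delta g$ on the open set $\{f>g\}$, then $f\leq g$ in $U$. (On that
set, $f-g$ is subharmonic with nonpositive boundary values.)

\item[\rm (R)] \emph{Interior regularity.} If $f$ is continuous in $A$ and
$\Delta f$ is a locally bounded function, then $f$ is $C^1$ and
$$|\nabla f(x)|\leq C_d\Big(r^{-1}\sup_{B(x,r)}|f|+r\sup_{B(x,r)}|\Delta f|\Big)
\qquad\hbox{for }0<r<\rho(x).$$
If $\Delta f$ is locally Lipschitz, then $f$ is $C^2$.
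\end{description}

\subsection{The equation for escape probabilities}

In this subsection $\vp$ is fixed and arbitrary. Let $\Upsilon$ be the generating
function of $\nu$. Since $\Upsilon(1)=\Upsilon'(1)=1$, Taylor's formula gives, for
$s\in[0,1]$,
$$\Upsilon(1-s)=1-s+s^2h(s),\qquad h(s):=\int_0^1(1-t)\,\Upsilon''(1-st)\,dt.$$
The function $h$ is continuous and nonincreasing, with $h(0)=\gamma$ and
$h(1)=\nu(0)$. Moreover $\nu(0)>0$, because $\nu$ has mean one and is not
$\delta_1$. Thus
\begin{equation}\label{hbounds}
0<\nu(0)\leq h\leq\gamma.
\end{equation}

\begin{lemma}\label{equation}
The function $v=v_{R,a}$ extends continuously to $\bar A$, with value $R^2$ on
$\partial A$, and
\begin{equation}\label{PDE}
\tfrac12\Delta v=h(v/R^2)\,v^2+a\,\ind_{\G}(Rx)\,v\qquad\hbox{in }A.
\end{equation}
\end{lemma}

\begin{proof}
Put $D=RA$, $\tau=\tau_D$, $\e=a/R^2$ and
$p(x)=\P_{\delta_x}(Z^{\vp,\e}\hbox{ hits }D^c)$ for $x\in D$. Set also
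$$c=1+\e\,\ind_{\G},\qquad e(s,t)=\exp\Big(-\int_s^tc(\xi_r)\,dr\Big),\qquad
g=1-\Upsilon(1-p).$$
The process hits $D^c$ in one of two ways. Either the first particle reaches
$\partial D$ before it branches or is killed, or it branches inside $D$ first and
the family of one of its children hits $D^c$. Hence
$$p(x)=\rmE_x\Big[e(0,\tau)+\int_0^\tau e(0,t)\,g(\xi_t)\,dt\Big].$$
By the Markov property, Fubini's theorem and the identity
$\int_0^tc(\xi_s)e(s,t)\,ds=1-e(0,t)$,
\begin{align*}
G_D(cp)(x)&=\rmE_x\int_0^\tau c(\xi_s)\Big(e(s,\tau)
  +\int_s^\tau e(s,t)\,g(\xi_t)\,dt\Big)ds\\
&=\rmE_x\Big[1-e(0,\tau)+\int_0^\tau\big(1-e(0,t)\big)g(\xi_t)\,dt\Big]
 =1+G_Dg(x)-p(x).
\end{align*}
So $p=1-G_D(cp-g)$, and $cp-g=h(p)p^2+\e\,\ind_{\G}\,p$ is bounded. By (G), $p$
extends continuously to $\bar D$ with boundary value $1$, and
$\frac12\Delta p=h(p)p^2+\e\,\ind_{\G}\,p$. It remains to substitute
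$v(x)=R^2p(Rx)$.
\end{proof}

The first bound below gives compactness. The second preserves the blow-up at the
boundary in the limit.

\begin{lemma}\label{barriers}
Let $C=(2d+12)/\nu(0)$. For all $R>0$, $a\geq0$ and $m\in(0,R^2]$, we have in $A$
$$\hbox{\rm (i)}\quad v_{R,a}\leq C\rho^{-2},\qquad\qquad
\hbox{\rm (ii)}\quad v_{R,a}\geq m-\psi_a(m)\,G_A1.$$
\end{lemma}

\begin{proof}
Write $v=v_{R,a}$. By (\ref{hbounds}) and (\ref{PDE}),
\begin{equation}\label{sandwich}
\nu(0)\,v^2\leq\tfrac12\Delta v\leq\psi_a(v).
\end{equation}

(i) Let $z\in A$ and $r=\rho(z)$. On $B(z,r)$ set $q(x)=r^2-|x-z|^2$ and
$w=Cr^2q^{-2}$. Then
$$\tfrac12\Delta w=Cr^2\,\big(12|x-z|^2+2d\,q\big)\,q^{-4}\leq\nu(0)\,w^2,$$
so $\Delta v\geq\Delta w$ on $\{v>w\}$. Since $v$ is bounded and $w$ blows up on
$\partial B(z,r)$, (M) gives $v(z)\leq w(z)=Cr^{-2}$.

(ii) Let $w=m-\psi_a(m)\,G_A1$. On $\partial A$ we have $w=m\leq v$. On $\{w>v\}$
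we have $0\leq v<m$, hence
$\frac12\Delta v\leq\psi_a(m)=\frac12\Delta w$. By (M), $w\leq v$.
\end{proof}

\subsection{The singular boundary value problem}

The next lemma is classical and is presupposed in the definition of $u_{(a)}$. We
include the argument of \cite{LN}, so that no result on nonlinear equations has to
be quoted.

\begin{lemma}\label{unique}
For each $a\geq0$, problem {\rm(\ref{BVP})} has at most one nonnegative solution.
\end{lemma}

\begin{proof}
Let $u$ be a solution. We first show that $\rho^2u\to3/\gamma$ at $\partial A$.
In $A$, near $\partial A$, the function $\rho$ is $C^2$, with $|\nabla\rho|=1$ and
$\Delta\rho$ bounded \cite[Lemma 14.16]{GT}. Fix $\beta>0$ with
$\beta\neq3/\gamma$, and let $w=\beta(\rho+t)^{-2}$ on the set where $\rho+t>0$.
Near $\partial A$,
$$\tfrac12\Delta w-\psi_a(w)
=\big(3-\gamma\beta-(\rho+t)\Delta\rho-a(\rho+t)^2\big)\,w^2/\beta.$$
For a small enough $\delta>0$, this has the sign of $3-\gamma\beta$ whenever
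$\rho<\delta$ and $|t|<\delta$. As $\psi_a$ is increasing on $[0,\infty)$, (M)
yields
$$\begin{array}{lll}
u\leq w+\max_{\{\rho=\delta\}}u\quad&\hbox{on }\{-t<\rho<\delta\},\quad&
\hbox{if }\beta>3/\gamma\hbox{ and }-\delta<t<0,\\[3pt]
u\geq w-\beta\delta^{-2}&\hbox{on }\{0<\rho<\delta\},&
\hbox{if }\beta<3/\gamma\hbox{ and }0<t<\delta.
\end{array}$$
Letting $t\to0$, then $\rho\to0$, then $\beta\to3/\gamma$ proves the claim.

If $\tilde u$ is another solution and $\theta>1$, it follows that
$u<\theta\tilde u$ near $\partial A$. On $\{u>\theta\tilde u\}$ we have
$\psi_a(u)\geq\psi_a(\theta\tilde u)\geq\theta\psi_a(\tilde u)$, so
$u\leq\theta\tilde u$ in $A$ by (M). Let $\theta\downarrow1$ and exchange $u$ and
$\tilde u$.
\end{proof}

\section{Quenched convergence of escape probabilities}\label{quenched}

The law of the environment enters only through the following lemma.

\begin{lemma}\label{average}
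For $\bP$-almost every $\vp$,
\begin{equation}\label{LLN}
\lim_{R\to\infty}\int\ind_{\G}(Rx)\,\vf(x)\,dx=\kappa\int\vf(x)\,dx
\qquad\hbox{for all }\vf\in L^1(\R^d).
\end{equation}
\end{lemma}

We first deduce Theorem \ref{homog}, and then return to the lemma.

\begin{proof}[Proof of Theorem \ref{homog}]
Fix $\vp$ satisfying (\ref{LLN}) and write $v_n=v_{R_n,a_n}$. By Lemma
\ref{barriers}(i), the functions $v_n$ are bounded on each compact subset of $A$,
uniformly in $n$. By (\ref{sandwich}), so are the functions $\Delta v_n$, and by
(R), so are the gradients $\nabla v_n$. By the Arzel\`a--Ascoli theorem, every
subsequence has a further subsequence converging locally uniformly to a locally
Lipschitz function $u\geq0$. By Lemma \ref{unique}, it suffices to check that any
such $u$ solves (\ref{BVP}) with parameter $\kappa a$.

For $\vf\in C_c^\infty(A)$, equation (\ref{PDE}) reads
$$\frac12\int v_n\,\Delta\vf=\int h(v_n/R_n^2)\,v_n^2\,\vf
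+a_n\int\ind_{\G}(R_nx)\,u\vf+a_n\int\ind_{\G}(R_nx)\,(v_n-u)\vf.$$
Along the subsequence, the first term on the right tends to $\gamma\int u^2\vf$,
since $h$ is continuous at $0$. The second tends to $\kappa a\int u\vf$, by
(\ref{LLN}) applied to the fixed function $u\vf$. The third tends to $0$ by uniform
convergence on the support of $\vf$. Hence $\frac12\Delta u=\psi_{\kappa a}(u)$ in
$A$. The right-hand side is locally Lipschitz, so $u$ is $C^2$ by (R).

Finally, Lemma \ref{barriers}(ii) gives $u\geq m-\psi_a(m)\,G_A1$ for every $m>0$.
Since $G_A1$ tends to $0$ at $\partial A$, we get
$\liminf_{x\to\partial A}u(x)\geq m$ for every $m$. Thus $u$ blows up at
$\partial A$, as required.
\end{proof}

As $\kappa>0$, this argument also shows that $u_{(b)}$ exists for every $b\geq0$,
and that
\begin{equation}\label{KO}
u_{(b)}\leq C\rho^{-2}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{average}]
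Set $I_R(\vf)=\int(\ind_{\G}(Rx)-\kappa)\,\vf(x)\,dx$, so that
$|I_R(\vf)|\leq\|\vf\|_1$. Each event $\{x\in\G\}$ has probability $\kappa$ and
depends only on the atoms $(x_i,K_i)$ with $|x_i-x|\leq r_0$. The events at two
points more than $2r_0$ apart are therefore independent. For $\vf\in C_c(\R^d)$,
it follows that
$$\bE\big[I_R(\vf)^2\big]\leq\iint_{|x-y|\leq2r_0/R}|\vf(x)\vf(y)|\,dx\,dy
\leq C_\vf\,R^{-d}.$$
Hence $\sum_nI_{n^2}(\vf)^2<\infty$ almost surely. Apply this to a countable subset
of $C_c(\R^d)$ which is dense in $L^1$. Since $|I_R(\vf)|\leq\|\vf\|_1$, we obtain
that almost surely $I_{n^2}(\vf)\to0$ for all $\vf\in L^1$.

For general $R\geq1$, let $n=\lfloor\sqrt R\rfloor$, $t=n^2/R$ and
$\vf_t(x)=t^d\vf(tx)$. A change of variables gives $I_R(\vf)=I_{n^2}(\vf_t)$, so
$$|I_R(\vf)|\leq|I_{n^2}(\vf)|+\|\vf_t-\vf\|_1.$$
As $R\to\infty$ we have $t\to1$, and both terms tend to $0$.
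\end{proof}

\section{Proof of the main result}\label{final}

Fix $\vp$ satisfying (\ref{LLN}), and put $F_R(a)=v_{R,a}(0)$ and
$F(a)=u_{(\kappa a)}(0)$. With $a=\e R^2$, Theorem \ref{main} says that
$F_R\to F$ uniformly on $[0,\infty)$. By compactness of $[0,\infty]$, it is enough
to prove that
$$F_{R_n}(a_n)-F(a_n)\longrightarrow0$$
whenever $R_n\to\infty$ and the finite numbers $a_n\geq0$ converge to some
$a\in[0,\infty]$.

Suppose first that $a<\infty$. Theorem \ref{homog} gives $F_{R_n}(a_n)\to F(a)$.
Applied with the parameter held fixed at $a_n$, it also provides $S_n\geq n$ with
$|F_{S_n}(a_n)-F(a_n)|\leq1/n$. Since $F_{S_n}(a_n)\to F(a)$ by the same theorem,
we get $F(a_n)\to F(a)$, which settles this case.

Suppose now that $a=\infty$. Fix $r\in(0,\rho(0))$. By (\ref{KO}), all the
functions $u_{(b)}$ are bounded on $\bar B(0,r)$ by one constant $M$. For $b>0$,
the function $w(x)=Mr^{-2}(|x|^2+d/b)$ satisfies $\frac12\Delta w\leq bw$, and
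$w\geq M$ on $\partial B(0,r)$. Since $\frac12\Delta u_{(b)}\geq b\,u_{(b)}$, (M)
gives
$$u_{(b)}(0)\leq w(0)=\frac{Md}{r^2b}.$$
Thus $F$ tends to $0$ at infinity, and in particular $F(a_n)\to0$. Next, $F_R$ is
nonincreasing, because a larger killing rate can be realized by removing more
particles from the same branching Brownian motion. Hence, for every $b<\infty$,
$$\limsup_{n\to\infty}F_{R_n}(a_n)\leq\lim_{n\to\infty}F_{R_n}(b)=F(b).$$
Letting $b\to\infty$ shows that $F_{R_n}(a_n)\to0$. Theorem \ref{main} is proved.
\hfill$\square$

\medskip
\noindent{\bf Remark.} Apart from Lemma \ref{average}, the proof is deterministic
in the environment. Both theorems therefore hold for any Borel set of obstacles
satisfying (\ref{LLN}) with some $\kappa>0$. In the Poissonian case, the
exceptional set of environments depends neither on $A$ nor on $\nu$.

\end{document}
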